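\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{clm}{Claim}[section]
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title{Disjoint cycles with prescribed numbers of specified vertices in bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G[X,Y]$ be a balanced bipartite graph of order $2n$, where $n$ exceeds an absolute constant. Let $S\subseteq X$ and $|S|=n_1+\cdots+n_k$ with $k\ge2$ and all $n_i\ge2$. We determine the degree sum condition $d(x)+d(y)\ge n+c$, on nonadjacent $x\in S$ and $y\in Y$, that forces $k$ disjoint cycles containing exactly $n_1,\ldots,n_k$ vertices of $S$. If the $n_i$ are not all equal, then $c=1$ suffices, apart from one explicit graph for each odd $n$. If they are equal and at least three, then $c=2$ suffices. If they all equal two, then $c=\lfloor(3+\sqrt{16k+1})/4\rfloor$ suffices. These values are best possible for every partition. In particular, a conjecture of Jiang and Yan holds for all large $n$.
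\end{abstract}

\section{Introduction}

We consider finite simple graphs, and disjoint means vertex-disjoint. We write $G[X,Y]$ for a bipartite graph with classes $X$ and $Y$; it is \emph{balanced} if $|X|=|Y|$. For $S\subseteq X$, put
$$\sigma_{1,1}(S)=\min\{d(x)+d(y): x\in S,\ y\in Y,\ xy\notin E(G)\},$$
where the minimum of the empty set is $\infty$.

Moon and Moser \cite{MM} proved that a balanced bipartite graph of order $2n\ge4$ with $\sigma_{1,1}(X)\ge n+1$ is hamiltonian. For $2$-connected graphs, Abderrezzak, Flandrin and Amar \cite{AFA} showed that $\sigma_{1,1}(S)\ge n+1$ gives a cycle through $S$. Jiang and Yan found that this degree condition also allows one to prescribe the number of cycles.

\begin{thm}[Jiang and Yan \cite{JY}]\label{JY}
Let $G[X,Y]$ be balanced of order $2n$, and let $S\subseteq X$ satisfy $|S|\ge2k+2$ and $\sigma_{1,1}(S)\ge n+1$. Then $S$ is covered by $k$ disjoint cycles, each containing at least two vertices of $S$.
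\end{thm}

They asked whether the number of vertices of $S$ on each cycle can be prescribed as well.

\begin{conjecture}[{\cite[Conjecture 2]{JY}}]\label{conj}
Let $G[X,Y]$ be balanced of order $2n$, and let $S\subseteq X$ satisfy $|S|\ge2k+2$ and $\sigma_{1,1}(S)\ge n+2$. Whenever $|S|=n_1+\cdots+n_k$ with all $n_i\ge2$, there are disjoint cycles $C_1,\ldots,C_k$ with $|V(C_i)\cap S|=n_i$.
\end{conjecture}

The closest earlier results concern $S=X$ and minimum degrees. Czygrinow and Kierstead \cite{CK} settled the case $\delta(G)\ge n/2+1$ for large $n$. Writing $\delta(X)$ and $\delta(Y)$ for the minimum degrees in the two classes, we also have the following.

\begin{thm}[Czygrinow, DeBiasio and Kierstead \cite{CDK}]\label{CDK}
Let $G[X,Y]$ be balanced of order $2n$, and let $H$ be a disjoint union of $k$ even cycles of total length $2n$. Then $G$ contains $H$ if $n$ is large and $\delta(X)+\delta(Y)\ge n+k$. The bound $n+k$ can be replaced by $n+2$ if $n$ is large in terms of $k$ and $\delta(G)\ge n/(200k)+1$.
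\end{thm}

For large $n$, we find the exact condition on $\sigma_{1,1}(S)$ for every set $S$ and every partition. We use the following definition.

\begin{definition}
A \emph{partition} of $|S|$ is a list $\pi=(n_1,\ldots,n_k)$ of integers $n_i\ge2$ with $k\ge2$ and sum $|S|$. It is \emph{$m$-uniform}, or just \emph{uniform}, if all its parts equal $m$.

(1) $G$ is \emph{$S$-$\pi$-cyclable} if it has disjoint cycles $C_1,\ldots,C_k$ with $|V(C_i)\cap S|=n_i$.

(2) Put $c(\pi)=1$ if $\pi$ is not uniform, and $c(\pi)=2$ if $\pi$ is $m$-uniform with $m\ge3$. If $\pi$ is $2$-uniform, let $c(\pi)$ be the least positive integer $c$ with $2c^2+c>2k$.

(3) $\Gamma_h$ consists of two disjoint copies of $K_{h,h+1}$ and a perfect matching between their classes of size $h+1$.
\end{definition}

The graph $\Gamma_h$ is Example 1 of \cite{JY}. It has $n=2h+1$ and $\sigma_{1,1}(X)=n+1$.

\begin{thm}\label{main}
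There is an absolute constant $n_0$ with the following property. Let $G[X,Y]$ be balanced of order $2n$ with $n\ge n_0$, let $S\subseteq X$, and let $\pi$ be a partition of $|S|$. If $\sigma_{1,1}(S)\ge n+c(\pi)$, then $G$ is $S$-$\pi$-cyclable, unless $S=X$, $G\cong\Gamma_h$, and every ordering of $\pi$ has $h$ or $h+1$ as a partial sum.
\end{thm}

\begin{thm}\label{cor}
Conjecture \ref{conj} holds for $n\ge n_0$. Moreover, if $n\ge n_0$ and two of the $n_i$ differ by at least two, then $\sigma_{1,1}(S)\ge n+1$ is enough.
\end{thm}

\noindent\textbf{Remark.} (1) The value $c(\pi)$ is best possible for every $\pi$ and every $n\ge|S|$, and the exception is necessary (see Section \ref{remarks}).

(2) For $n\ge n_0$ and $k\ge2$, Theorem \ref{JY} follows from the single case $\pi=(2,\ldots,2,|S|-2k+2)$ of Theorem \ref{cor}.

(3) In contrast to the second part of Theorem \ref{CDK}, our $n_0$ does not depend on $k$, and no minimum degree is assumed. The set $S$ may have any size.

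(4) For $|S|=2k$, the sufficient condition of \cite{JY17} was $\sigma_{1,1}(S)\ge n+k$. Theorem \ref{main} lowers it to $n+\lfloor(3+\sqrt{16k+1})/4\rfloor$.

(5) Our $n_0$ comes from the regularity lemma. We do not settle Conjecture \ref{conj} for $n<n_0$.

\medskip
Section \ref{pre} contains notation and lemmas. Section \ref{ext} treats graphs that are nearly spanned by one or two complete bipartite graphs, and Section \ref{gen} completes the proofs. Section \ref{remarks} gives the examples. The use of ladders together with the regularity and blow-up lemmas comes from \cite{CK,CDK}. Balancing two dense parts by disjoint stars is an idea from bipartite tiling \cite{Zhao,CD}.

\section{Preliminaries}\label{pre}

\subsection{Basic terminology and notation}

Throughout Sections \ref{pre}--\ref{gen}, $G$, $S$ and $\pi$ satisfy the hypotheses of Theorem \ref{main}. Put $c=c(\pi)$, $s=|S|$ and $W=X\setminus S$. The \emph{weight} of a subgraph is its number of vertices in $S$. A \emph{cherry} is a path of order three; it has a centre and two ends. A \emph{ladder} consists of disjoint edges $x_1y_1,\ldots,x_ly_l$, its \emph{rungs}, and the edges $x_iy_{i+1}$ and $x_{i+1}y_i$ for $i<l$. We write $a\ll b$ if $a$ is positive and sufficiently small in terms of $b$.

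If $U$ lies in the class opposite to $v$, put $d_U(v)=|N(v)\cap U|$ and $\bar d_U(v)=|U|-d_U(v)$. For $A\subseteq X$, $B\subseteq Y$ and nonadjacent $x\in S$, $y\in Y$, the degree condition reads
\begin{equation}\label{ore}
d_{Y\setminus B}(x)+d_A(y)\ge |A|-|B|+c+\bar d_B(x)+\bar d_{X\setminus A}(y).
\end{equation}

Let $1/n\ll\eps\ll\beta\ll\tau\le1/4$. Consider $X'\subseteq X$ and $Y'\subseteq Y$, and put $S'=S\cap X'$ and $W'=W\cap X'$. The pair $(X',Y')$ is a \emph{small block} if $|X'|,|Y'|\le\eps n$ and $S'$ is complete to $Y'$. It is a \emph{large block} if the following hold.
\begin{itemize}
\item $|X'|,|Y'|\ge\tau n$, and these sizes differ by at most $\eps n$.
\item All but at most $\eps n$ of its vertices are designated \emph{typical}, and each typical vertex misses at most $\eps n$ vertices of the opposite class of the block.
\item Each vertex of $S'$ has at least $\beta n$ neighbours in $Y'$. Each vertex of $Y'$ has at least $\beta n$ neighbours in $X'$ or is complete to $S'$.
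\end{itemize}
A large block is \emph{thin} if $|S'|\le\beta n/2$, and \emph{thick} otherwise.

In any block, a vertex of $S'\cup Y'$ is \emph{high} if it misses at most $4\beta n$ vertices of the opposite class of the block. A vertex of $W'$ is \emph{attached} if the block is large and the vertex has at least ten typical neighbours in $Y'$. A vertex $v\in Y'$ is \emph{rich} if $d_{W'}(v)\ge\beta n/2$. Note that
\begin{equation}\label{poor}
d_{S'}(v)\ge\min\{|S'|,\beta n/2\}\quad\text{if $v\in Y'$ is not rich.}
\end{equation}
We say that $u\in X'$ is \emph{near} $v\in Y'$ if $u\in W'$, or $uv\in E(G)$, or $v$ is rich. By \eqref{poor}, this always holds in a block that is not thick.

A \emph{request} $(u,v,j)$ asks for a $u$--$v$ path of weight $j$. Its \emph{terminals} $u\ne v$ must be attached or lie in $S'\cup Y'$, and one of the following must hold.
\begin{itemize}
\item[(R1)] $u\in X'$ and $v\in Y'$; and either $j\ge2$, or $j=1$ and $u$ is near $v$.
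\item[(R2)] $u,v\in X'$ are each high or attached; and either $j\ge2$, or $j=1$, $u\in W'$ and the block is thin.
\item[(R3)] $u,v\in Y'$ are high; and either $j\ge1$, or $j=0$ and the block is thin.
\end{itemize}

\subsection{Lemmas}

We begin with three elementary facts.

\begin{lem}\label{order}
Let $2\le a\le s$. Unless $\pi$ is $m$-uniform and $a\equiv1\pmod m$, we can write $a=\sum_{l\in I}n_l+j$ with $2\le j\le n_i$ for some index set $I$ and some $i\notin I$.
\end{lem}
\begin{proof}
We need an ordering in which $a-1$ is not a partial sum. This is clear if $a-1$ is not a sum of parts. Otherwise $\pi$ is not uniform and $a-1=\sum_{l\in J}n_l$, where $J$ and its complement are nonempty. Choose $i\in J$ and $i'\notin J$ with $n_i\ne n_{i'}$. List $J\setminus\{i\}$ first, then $i'$, then $i$, and then the rest.
\end{proof}

\begin{lem}\label{pairs}
Let $\{x,y\}$ and $\{x',y'\}$ be disjoint pairs in a bipartite graph, each meeting both classes. Suppose that each pair is an edge or has degree sum at least two. Then there are disjoint edges $e,e'$ meeting $\{x,y\}$ and $\{x',y'\}$, respectively.
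\end{lem}
\begin{proof}
Let $E$ and $E'$ be the sets of edges meeting the two pairs. Suppose that every edge of $E$ meets every edge of $E'$. If two edges of $E$ share a vertex $z$, then $z\in\{x,y\}$ and every edge of $E'$ contains $z$. Thus $|E'|\le1$ and $x'y'\notin E'$, a contradiction. So $E$ and, by symmetry, $E'$ are matchings.

If $xy\in E$, then $xy$ is an isolated edge and meets no edge of $E'$. Hence $E=\{xv,uy\}$ for some $u,v$, and likewise $|E'|=2$. But only $uv$ can meet both edges of $E$.
\end{proof}

\begin{lem}\label{hall}
Every bipartite graph $H[P,Q]$ has a set $T\subseteq P$, with $T=\emptyset$ or $|N(T)|<2|T|$, such that the vertices of $P\setminus T$ are the centres of disjoint cherries avoiding $N(T)$.
\end{lem}
\begin{proof}
Choose $T$ to maximize $2|T|-|N(T)|$, taking $T=\emptyset$ if the maximum is zero. Every $U\subseteq P\setminus T$ satisfies $|N(U)\setminus N(T)|\ge2|U|$, so Hall's theorem applies.
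\end{proof}

The next two lemmas are used to cover vertices of low degree.

\begin{lem}[Jackson \cite{Jackson}]\label{jackson}
Let $H[P,Q]$ be bipartite with $2\le|P|\le\delta$ and $|Q|\le2\delta-2$. If every vertex of $P$ has degree at least $\delta$, then some cycle covers $P$.
\end{lem}

\begin{lem}\label{cover}
Let $H[A,B\cup Q]$ be bipartite, with $B\cap Q=\emptyset$ and $A$ complete to $B$. Suppose that $u=|A|-|B|\ge1$ and $d_Q(a)\ge u+1$ for all $a\in A$. If $B\ne\emptyset$, suppose also that two vertices of $A$ have a common neighbour in $Q$. Let $n_1,\ldots,n_k\ge2$ have sum at least $|A|$.

Then, for some index set $I$, the set $A\cup B$ is covered by the following disjoint subgraphs: a cycle of length $2n_i$ for each $i\in I$, some cherries with ends in $Q$, and at most two further nontrivial paths with ends in $Q$. Moreover, either these paths can be assigned distinct indices $i\notin I$ so that each has fewer than $n_i$ vertices in $A$, or there are two paths and $|I|=k-1$.
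\end{lem}
\begin{proof}
We remove subgraphs one at a time, keeping $d_Q(a)\ge|A|-|B|+1$ for the remaining sets. While $|B|\ge n_i$ for an unused index $i$, remove a cycle of length $2n_i$ from $H[A,B]$. Unless this empties $B$, we can preserve two vertices of $A$ with a common neighbour in $Q$.

Suppose that now $b=|B|>0$. There is an unused index $i$, and $n_i>b$. Let $R$ be a longest path of $H[A,Q]$ with both ends in $A$, and let $q\ge1$ be its number of vertices in $Q$. Put $h=\min\{q,u\}$.

If $h\ge n_i-b$, take a subpath of $R$ with ends in $A$ and $n_i-b$ vertices in $Q$. Close it to a cycle of length $2n_i$, using $B$ and $b-1$ further vertices of $A$. Removing this cycle preserves the degree inequality.

If $h<n_i-b$, take the first $2h-1$ vertices of $R$. Extend this path through $B$ and $b$ further vertices of $A$, including the last vertex of $R$ if $h=q$. Add an unused neighbour $z\in Q$ of the first vertex, with $z\notin V(R)$ if $h=q$. Then add an unused neighbour in $Q$ of the last vertex. These choices are possible since $h\le u$. The path has $h+b<n_i$ vertices in $A$; assign it the index $i$ and remove it. If $h=u$, then $A$ is exhausted. Otherwise $h=q$, and $z$ has no remaining neighbour in $A$ by the maximality of $R$. So degrees into $Q$ fall by at most $h$, while $|A|-|B|$ falls by $h$.

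We may now assume that $B=\emptyset$ and all degrees in $A$ are at least $|A|+1$. Take $T\subseteq A$ from Lemma \ref{hall}. If $T=\emptyset$, we are done. Otherwise $|T|\ge2$. By Lemma \ref{jackson} with $\delta=|T|+1$, every subset of $T$ of size at least two is the set of $A$-vertices of a cycle. If $|T|\ge n_i$ for an unused $i$, remove a cycle of length $2n_i$ and repeat this paragraph.

Otherwise, take a cycle whose $A$-vertices are exactly $T$. Any $a\in T$ has a neighbour off the cycle, so $T$ is covered by a path in $T\cup N(T)$ with ends in $Q$. The cherries from Lemma \ref{hall} cover $A\setminus T$. Assign the path an unused index if there is one. If there is none, the only index without a cycle is that of the earlier path.
\end{proof}

The following lemma fills a block.

\begin{lem}\label{fill}
Consider a block with at most two requests, all terminals being distinct. Take at most $2\eps n$ disjoint cherries whose centres lie in $S\cup Y$ outside the block and whose ends are high nonterminal vertices of the block. Let $Z$ be a set of at most $2\eps n$ other vertices of the block. Obtain $S^*$ and $Y^*$ from $S'\setminus Z$ and $Y'\setminus Z$ by adding the centres. Let $w,e_X,e_Y$ be the numbers of terminals in $W,X,Y$, respectively. Suppose that
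\begin{itemize}
\item[\emph{(a)}] $|S^*|+w+(e_Y-e_X)/2\le|Y^*|$;
\item[\emph{(b)}] if $w>0$, then $|Z|\le1$ and there is at most one cherry; if a centre lies in $S$, then all terminals in $Y$ are high;
\item[\emph{(c)}] if the block is small, then there is no cherry, or there is one cherry and no request.
\end{itemize}
Let $m_1,\ldots,m_l\ge2$, together with the requested weights, have sum $|S^*|$. Then $G[S^*\cup Y^*\cup(W'\setminus Z)]$ contains the requested paths and cycles of weights $m_1,\ldots,m_l$, all disjoint.
\end{lem}
\begin{proof}
All choices below avoid $Z$ and the vertices already chosen or reserved. By (b), we can reserve a separate typical neighbour for each terminal in $W$.

\smallskip\noindent\textbf{Case 1.} The block is thin.

Arrange $S^*$ and the terminals in linear and cyclic sequences with the prescribed ends and weights. We must join consecutive members by internally disjoint paths with no inner vertex in $S$. Ignore the cherries centred in $Y$. Leave a centre in $S$ through the ends of its cherry, and leave a terminal in $W$ through its reserved neighbour. All high vertices of $Y'$ are rich. So, by (b) and \eqref{poor}, a terminal in $Y$ that is not rich is adjacent to the next member of its sequence.

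It remains to join pairs of vertices, each rich or in $S'$. A rich vertex has at least $\beta n/3$ typical neighbours in $W'$, and a vertex of $S'$ has that many in $Y'$. Hence any such pair is joined by a path of length at most four, with typical inner vertices in $W'\cup Y'$, avoiding any given $O(\eps n)$ vertices. First join greedily the $O(\eps n)$ pairs with a nontypical member. Then join the others, which is possible because fewer than $2\beta n$ inner vertices are needed in total and $\beta\ll\tau$.

\smallskip\noindent\textbf{Case 2.} The block is small or thick.

Let $H$ be an abstract union of the required paths and cycles, whose nonterminal $X$-positions are all to be filled from $S^*$. The left side of (a) counts the $Y$-positions of $H$. In a small block, place the terminals or the cherry, and fill the rest arbitrarily.

Suppose that the block is thick. Place in $H$ the terminals with their reserved neighbours, the cherries centred in $S$, and the remaining nontypical vertices of $S'$. If $|W'|<\beta n/2$, also place the cherries centred in $Y$, each with its ends, and the remaining nontypical vertices of $Y'$. There are $O(\eps n)$ objects and $|H|\ge\beta n/2$. So the cherries and single vertices can be placed at distance at least ten from each other and from the terminals.

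If a placed vertex $y$ is rich, then it is a terminal, a reserved neighbour or an end of a cherry. Extend it by a path $yzy'$ with typical $z\in W'$ and $y'\in Y'$, and let $y'$ take its place. For a request $(u,y,1)$ of kind (R1) with $u\in S$, choose $y'\in N(u)$. All edges between placed vertices are now realized.

Each placed vertex next to an empty position has at least $\beta n/3$ neighbours in $S'\cup Y'$. Also, two placed high vertices of the same class have at least $\beta n/3$ common neighbours in $S'\cup Y'$. This is clear in $X'$. In $Y'$, either both are typical, or one is high and not rich, in which case $|W'|<5\beta n$.

Using typical vertices, fill greedily the $Y$-positions next to placed vertices, and then the $X$-positions next to filled $Y$-positions. A position has two nontypical filled neighbours only if these are the ends of a cherry or the terminals of a request of kind (R2) or (R3). Both are then high, so all these $O(\eps n)$ choices can be made. Fill the remaining $X$-positions arbitrarily from $S^*$.

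At least $\beta n/3$ positions remain, each between two typical vertices. There are at least as many unused typical vertices in $Y'$. This follows from (a) if $|W'|<\beta n/2$, and from $|Y'|\ge|S'|+\beta n/2-\eps n$ otherwise. Each position is incompatible with at most $2\eps n$ of these vertices, and each vertex with at most $2\eps n$ positions. Hall's theorem completes the embedding.
\end{proof}

Finally, we recall two standard tools. A pair $(U,V)$ is \emph{$\alpha$-regular} if the density between any $U'\subseteq U$ and $V'\subseteq V$ with $|U'|\ge\alpha|U|$ and $|V'|\ge\alpha|V|$ is within $\alpha$ of the density of $(U,V)$.

\begin{lem}[Regularity lemma, degree form; see \cite{KS}]\label{reg}
Let $1/n\ll\alpha\ll\rho$. There are a spanning subgraph $G'$ of $G$ and a partition of $V(G)$ into a set $V_0$ with $|V_0|\le\alpha n$ and at most $M(\alpha)$ clusters of equal size, each inside $S$, $W$ or $Y$, with the following properties. Every vertex satisfies $d_{G'}(v)\ge d_G(v)-3\rho n$. Every pair of clusters is $\alpha$-regular in $G'$, with density zero or at least $\rho$.
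\end{lem}

\begin{lem}[Blow-up lemma \cite{KSS}]\label{blow}
Let $1/N\ll\alpha\ll\rho$. An $\alpha$-regular pair with classes of size $N$ and minimum degree at least $\rho N$ contains a spanning ladder. Each of the four vertices of the end rungs may be required to lie in a given subset of its class of size at least $\rho N$.
\end{lem}

\section{Proof of Theorem \ref{main} in the extremal cases}\label{ext}

Call $G$ \emph{$(\tau,\theta)$-split} if there are partitions $X=X_1\cup X_2$ and $Y=Y_1\cup Y_2$ with $|X_i|=|Y_i|\ge\tau n$ such that $(X_1\times Y_1)\cup(X_2\times Y_2)$ contains at most $\theta n^2$ nonadjacent pairs. In this section we prove the following.

\begin{thm}\label{extremal}
Let $1/n\ll\eps\ll\beta\ll\tau\le1/4$. The conclusion of Theorem \ref{main} holds under either of the following additional assumptions.
\begin{itemize}
\item[\emph{(E1)}] $e(G)\ge(1-\eps^4)n^2$.
\item[\emph{(E2)}] $G$ is $(2\tau,\eps^4)$-split, every vertex of $S$ has degree at least $5\beta n$, and every vertex of $Y$ has degree at least $5\beta n$ or is complete to $S$.
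\end{itemize}
\end{thm}

\subsection{Two blocks and the bridges between them}

For pairs $(X_1,Y_1)$ and $(X_2,Y_2)$, write $S_i=S\cap X_i$, $W_i=W\cap X_i$ and $s_i=|S_i|$. If the pairs are blocks, call $y\in Y_i$ \emph{clean} if all its neighbours in $W_{3-i}$ are attached.

\begin{clm}\label{blocks}
$V(G)$ has a partition into two blocks with $t=|X_1|-|Y_1|\ge0$ such that the following hold.
\begin{itemize}
\item[\emph{(1)}] All but at most $\eps n$ vertices of $Y_i$ are clean, and all are clean if block $i$ is small.
\item[\emph{(2)}] If $t\ge1$, then each $x\in S_1$ has a nonneighbour in $Y_2$ and $d_{Y_2}(x)<2\beta n$, and each $y\in Y_2$ has a nonneighbour in $S_1$ and $d_{X_1}(y)<2\beta n$.
\end{itemize}
\end{clm}
\begin{proof}
Under (E1), start with pair 1 empty and pair 2 equal to $(X,Y)$. Under (E2), start with the given pairs. Declare a vertex typical if it misses at most $\eps^2n$ vertices of the opposite class of its pair. At most $2\eps^2n$ vertices are not typical. We shall move some vertices, and a moved vertex ceases to be typical.

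Under (E1), move the vertices of $S\cup Y$ of degree less than $5\beta n$ to pair 1. By the degree condition, they span a complete bipartite graph. Under (E2), put each nontypical vertex of $S\cup Y$ in a pair containing at least half of its neighbours, and put the nontypical vertices of $W$ in pair 2. Now apply the following rules as long as possible, giving priority to the first.
\begin{itemize}
\item[(M1)] If a vertex of $W_2$ has fewer than ten typical neighbours in $Y_2$, move it to pair 1.
\item[(M2)] If $|X_i|>|Y_i|$, move a vertex of $S_i\cup Y_{3-i}$ to the other pair, provided that it has at least $2\beta n$ neighbours there or is adjacent to all vertices of $S\cup Y$ in the opposite class of that pair.
\end{itemize}
Once (M1) has first been exhausted, it can be triggered only by (M2) with $i=1$, and it increases $|X_1|-|Y_1|$. Each use of (M2) reduces the imbalance by one. So the index $i$ in (M2) never changes. During the first $\eps n$ moves, (M1) affects only initially nontypical vertices. It follows that the process stops after $O(\eps^2n)$ moves.

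A vertex moved to $Y_i$ because it is complete to $S_i$ keeps this property, since $S_i$ only shrinks. Under (E1), the set $S_1$ stays complete to $Y_1$. Thus the final pairs are blocks. Only vertices moved by (M1) can be unattached vertices of $W$, and each has fewer than ten typical neighbours in $Y_2$. This gives (1). Interchange the indices if necessary so that $t\ge0$. Then (2) holds because (M2) no longer applies.
\end{proof}

Let $F_i$ consist of the edges between $X_i$ and $Y_{3-i}$ whose end in $X_i$ lies in $S$ or is attached. Put $F=G[S_1,Y_2]$ and $r=s_1-|Y_1|=t-|W_1|$. For nonadjacent $x$ and $y$, inequality \eqref{ore} gives
\begin{align}
d_{F_1}(x)+d_{F_1}(y)&\ge c+t &&(x\in S_1,\ y\in Y_2\text{ clean}),\label{o1}\\
d_{F_2}(x)+d_{F_2}(y)&\ge c-t &&(x\in S_2,\ y\in Y_1\text{ clean}),\label{o2}\\
d_F(x)+d_F(y)&\ge c+r &&(x\in S_1,\ y\in Y_2).\label{o3}
\end{align}
If $t\ge1$, then \eqref{ore} and Claim \ref{blocks}(2) also show that $S_1\ne\emptyset$ and that all vertices of $S_1\cup Y_2$ are high.

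A \emph{bridge} is a pair of disjoint edges, either both from $F_1$ (a \emph{pure} bridge) or one from each of $F_1,F_2$ (a \emph{mixed} bridge). It \emph{carries} $(j_1,j_2)$ if, for each $i$, its two ends in block $i$ form a request with weight $j_i$. It has \emph{type} $(a,b)$ if it carries all $(j_1,j_2)$ with $j_1\ge a$ and $j_2\ge b$. When $t\ge1$, every pure bridge has type $(2,1)$.

We shall repeatedly use the following construction. Take $p$ cherries of $F$ and at most two bridges, all disjoint. Let $p'$ of the bridges be pure, and let $w$ of the bridge ends lie in $W_1$. \emph{Use} each cherry by transferring its centre to the block containing its ends. Condition (a) of Lemma \ref{fill} then holds in both blocks if
\begin{equation}\label{count}
r+w\le p+p'\le t.
\end{equation}
Give each bridge its own part $n_i=j_1+j_2$, where it carries $(j_1,j_2)$. If the other parts can be divided between the blocks to match their remaining weights, then Lemma \ref{fill} shows that $G$ is $S$-$\pi$-cyclable. Conditions (b) and (c) will always hold: terminals in $W$ occur only with at most one cherry, and a small block receives at most one cherry, and only when no bridge is used.

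\begin{clm}\label{mixed}
Suppose that $S_1,S_2,Y_1$ are nonempty and $t<c$. Then $F_2$ has an edge. For each edge $f=x_2y_1$ of $F_2$, at least $\min\{2,s_1\}$ vertices $x\in S_1$ are near $y_1$, and $x_2$ is near at least $\min\{2,|Y_2|\}$ clean vertices $y\in Y_2$. For any such $x,y$, some edge of $F_1$ meets $\{x,y\}$. With $f$, an edge containing $x$ forms a bridge of type $(1,2)$, and an edge containing $y$ forms one of type $(2,1)$.
\end{clm}
\begin{proof}
The edges exist by \eqref{o2} and \eqref{o1}. The counts follow from \eqref{poor}, the definition of a block and Claim \ref{blocks}(1). The types follow from (R1).
\end{proof}

\subsection{The case $t=0$}

Here the two blocks play symmetric roles, and \eqref{count} holds when only mixed bridges are used. We are done if $s_1$ is a sum of parts, so assume that it is not. In particular, $s_1,s_2\ge1$.

\smallskip\noindent\textbf{Case 1.} $\pi$ is not $2$-uniform.

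By Claim \ref{mixed} and symmetry, there is a mixed bridge of type $(2,1)$. If $s_1=1$, it has type $(1,1)$ and we are done. By Lemma \ref{order}, we may therefore assume that $\pi$ is $m$-uniform, $s_1\equiv1\pmod m$, $s_1\ge m+1$ and $s_2\ge m-1\ge2$. Thus $c=2$.

Lemma \ref{pairs} gives two disjoint edges of $F_2$. Choose disjoint pairs $\{x,y\}$ for them as in Claim \ref{mixed}, and apply Lemma \ref{pairs} in $F_1$. We obtain two disjoint mixed bridges. If one has type $(1,2)$, use it alone to carry $(1,m-1)$. Otherwise let them carry $(2,m-2)$ and $(m-1,1)$.

\smallskip\noindent\textbf{Case 2.} $\pi$ is $2$-uniform.

Now $s_1$ and $s_2$ are odd. If neither block is thick, any mixed bridge carries $(1,1)$ and we are done. So assume that block 2 is thick. Then $c\ge\sqrt{\beta n/6}$, and each vertex of $S_2\cup Y_2$ has at least $\beta n/2$ neighbours in block 2. Put $K=\lceil4/\beta\rceil$. By inclusion--exclusion, among any $K$ vertices of $S_2$, or of $Y_2$, two have at least $n/K^2$ common neighbours in block 2.

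Suppose first that every vertex of $S_1$ has fewer than $K$ neighbours in $Y_2$. By \eqref{o1}, all but $K$ clean vertices of $Y_2$ have at least $c-K$ neighbours in $X_1$. At most $Kn/(c-K)$ have that many in $S_1$. So, given an edge $x_2y_1$ of $F_2$, the vertex $x_2$ is near a clean vertex of $Y_2$ with a neighbour in $W_1$. This gives a mixed bridge carrying $(1,1)$.

Suppose next that some $x\in S_1$ has at least $K$ neighbours in $Y_2$. Choose two of them with at least $n/K^2$ common neighbours in $X_2$. If one common neighbour lies in $S_2$, we get a quadrilateral through $x$. Otherwise, two typical common neighbours in $W_2$ give an $8$-cycle through $x$ and one vertex of $S_2$, with all vertices except $x$ in block 2. Remove this cycle of weight two. If $W_2\ne\emptyset$, each block retains an even number of vertices of $S$ and at least as many of $Y$. Lemma \ref{fill} then finishes the proof.

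If $W_2=\emptyset$, then some $y\in Y_1$ has more than $K$ neighbours in $S_2$. For otherwise \eqref{o2} gives $\tau n\min\{c-K,|Y_1|\}\le e(F_2)\le K|Y_1|$, which is false. Remove a second quadrilateral, consisting of $y$ and three vertices of block 2. Now Lemma \ref{fill} applies to both blocks.

\subsection{The case $t\ge1$: finding cherries}

\begin{clm}\label{forest}
If $r\ge1$, we may assume that the classes of $F$ can be named $P,Q$ so that $Q$ lies in a large block and the following hold.
\begin{itemize}
\item[\emph{(1)}] $F$ contains $r$ cherries centred in $P$ and $\min\{c,|P|-r\}$ further edges, all disjoint.
\item[\emph{(2)}] If $c\ge2$, $|P|>r$ and $F$ has a cherry centred in $Q$, then $F$ has $r$ disjoint cherries of which exactly one is centred in $Q$.
\end{itemize}
\end{clm}
\begin{proof}
First note that (2) holds if there are $r+1$ disjoint cherries centred in $P$. Indeed, any vertex of $Q$ of degree at least two is the centre of a cherry meeting at most two of them.

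\smallskip\noindent\textbf{Case 1.} One block is small.

Put $(P,Q,B)=(S_1,Y_2,Y_1)$ if block 1 is small, and $(P,Q,B)=(Y_2,S_1,S_2)$ otherwise. Then $P$ is complete to $B$, $|P|\ge|B|+r$ and $|Q|\ge\tau n>2|P|$. Take $T$ from Lemma \ref{hall} applied to $F$, and put $p=|P\setminus T|$. A vertex of $Q\setminus N_F(T)$ has degree at most $p$ in $F$. So \eqref{o3} gives
$$d_F(v)\ge r+c-p\quad\text{for all }v\in T.$$

If $p\ge r$, the $p$ cherries and a greedy matching from $T$ give (1). For (2), only $p=r$ remains. Then $T\ne\emptyset$, its vertices have degree at least two, and $|N_F(T)|<2|T|$. Hence $T\cup N_F(T)$ contains a cherry centred in $Q$, as required.

If $p<r$, we show that $G$ is $S$-$\pi$-cyclable. Choose $A\subseteq T$ of size $|B|+r-p$. As above, two vertices of $T$ have a common neighbour in $Q$; include them in $A$ if $B\ne\emptyset$. Apply Lemma \ref{cover} to $A$, $B$ and $N_F(T)$, and add the cherries centred in $P\setminus T$.

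Close each of the at most two further paths by a request in the large block. If the path has index $i$ and $a<n_i$ vertices in $A$, the request is of kind (R3) with weight $n_i-a$ when $P=S_1$. It is of kind (R2) with weight $n_i-a+1$ when $P=Y_2$. If instead two paths must share the only unfinished cycle, join them by two requests. The remaining weight can be divided between these, because either the large block is thick, or it is thin and the requests are of kind (R3).

The vertices of $Y$ already covered or lying in the large block number $n$ if $P=S_1$, and $|Y_1|+|A|+p=s$ if $P=Y_2$. In both cases there are at least $s$, which is condition (a). So Lemma \ref{fill} completes all the cycles.

\smallskip\noindent\textbf{Case 2.} Both blocks are large.

Put $\kappa=r+c\le2\eps n$, and take a maximal family of disjoint cherries of $F$. If it has at least $2\kappa$ members, then $\kappa$ of them are centred in the same class, and we are done. Otherwise its vertex set $Z$ has size less than $6\kappa$, and $F-Z$ has maximum degree at most one. By Claim \ref{blocks}(2), at most $48\beta n$ vertices of $F$ have $\kappa/4$ or more neighbours in $Z$. So we can choose nonadjacent $x\in S_1\setminus Z$ and $y\in Y_2\setminus Z$, each with fewer than $\kappa/4$ neighbours in $Z$. Now \eqref{o3} gives $\kappa\le2\lceil\kappa/4\rceil$. Hence $r=c=1$, and $F-Z$ has an edge. If $Z\ne\emptyset$, the claim follows.

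Suppose that $Z=\emptyset$, and put $X_0=X\setminus S_1$ and $h=|Y_1|$. Apply \eqref{ore} with $A=S_1$ and $B=Y_1$. It shows that $F$ is a perfect matching and that $G[S_1,Y_1]$ and $G[X_0,Y_2]$ are complete. Thus $G$ is $\Gamma_h$, possibly with extra edges between $X_0$ and $Y_1$. Any $j\ge2$ vertices of $S_1$ and any $j'\ge1$ vertices of $X_0$ form the $X$-vertices of a cycle that uses two edges of $F$. Deleting this cycle leaves two balanced complete bipartite graphs.

If $W\ne\emptyset$, apply Lemma \ref{order} with $a=s_1$; note that $\pi$ is not uniform. Take such a cycle with $j$ vertices of $S_1$, $n_i-j$ vertices of $S_2$ and one vertex of $W$. The other cycles fit into the two complete graphs.

If $W=\emptyset$ and some ordering of $\pi$ avoids the partial sums $h$ and $h+1$, then the first $h+1$ units split one part as $j+j'$ with $j\ge2$ and $j'\ge1$. We finish in the same way.

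Finally, suppose that $W=\emptyset$ and there is an extra edge $f$. Choose a part $n_i\ge3$, and write $n_i=j+j'$ with $2\le j\le h$ and $1\le j'\le h-1$. Take a cycle as above that is disjoint from $f$ and from some edge $e$ of $F$. The two remaining complete graphs are joined by $e$ and $f$, so one further cycle can be divided between them in any proportion. Again $G$ is $S$-$\pi$-cyclable. What remains is exactly the exception in Theorem \ref{main}.
\end{proof}

We shall use that $|P|-r=|Y_1|$ if $P=S_1$, and $|P|-r=s_2+|W|$ if $P=Y_2$.

\subsection{The case $t\ge1$ when $\pi$ is not $2$-uniform}

\noindent\textbf{Case 1.} $r\le0$.

We may assume that $s_1$ is not a sum of parts, so $|Y_2|\ge s_2+t\ge2$. For $1\le l\le\min\{t,2\}$, obtain $F^l$ from $F_1$ by deleting $t-l$ vertices of $W_1$. Then \eqref{o1} holds in $F^l$ with $c+l$ in place of $c+t$, and bridges from $F^l$ satisfy $r+w\le l$. By K\"onig's theorem, $F^l$ has a matching of size $\min\{c+l,s_1,|Y_2|\}$. Indeed, a smaller vertex cover would miss a vertex of $S_1$ and a clean vertex of $Y_2$, and would contain all their neighbours.

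Suppose that $S_1=\{x\}$. If $d_F(x)\ge2$, use a cherry centred at $x$. Otherwise $F^1$ has two disjoint edges: apply the degree inequality to one clean nonneighbour of $x$ if $d_F(x)=1$, and to two if $d_F(x)=0$. This pure bridge has an end in $W_1$, so it carries $(1,n_1-1)$ and we are done.

If $s_1\ge2$, then $F^1$ contains a pure bridge. By Lemma \ref{order}, we may assume that $\pi$ is $m$-uniform, $s_1\equiv1\pmod m$, $s_1\ge m+1$ and $s_2\ge m-1\ge2$. If $t\ge2$, then $F^2$ contains two disjoint pure bridges; let them carry $(2,m-2)$ and $(m-1,1)$.

If $t=1$, take $f,x,y$ from Claim \ref{mixed}. Every nonisolated vertex is covered by some maximum matching. So $F_1$ has three disjoint edges, one of which, say $e$, contains $x$ or $y$. If $x\in e$, use only $\{e,f\}$, carrying $(1,m-1)$; here $w=0$. If $y\in e$, let $\{e,f\}$ carry $(2,m-2)$ and let the other two edges carry $(m-1,1)$.

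\smallskip\noindent\textbf{Case 2.} $r\ge1$.

Use $r-1$ of the cherries in Claim \ref{forest}(1), and let $a$ be the resulting weight of block 1. We can satisfy \eqref{count} by using the last cherry. If $|P|>r$, we can instead use a pure bridge formed by an edge of that cherry and one further edge.

If $P=Y_2$, then $a=s_1\ge2$. The last cherry suffices if $a$ is a sum of parts. By Lemma \ref{order}, the bridge suffices otherwise, unless $\pi$ is $m$-uniform and $a\equiv1\pmod m$.

If $P=S_1$, then $a=|Y_1|+1$. The last cherry suffices if $a-1$ is a sum of parts, so assume that it is not. If $a=s$, then block 2 is thin and the bridge carries $(n_1,0)$. If $a<s$, apply Lemma \ref{order} to $a+1$. It shows that the bridge suffices, unless $\pi$ is $m$-uniform and $a\equiv0\pmod m$.

In both remaining situations, $c=2$ and $|P|-r\ge m-1\ge2$. If $r\ge2$, use only $r-2$ cherries. The weight of block 1 is then at least $m+1$ and congruent to $1$ modulo $m$. The other two cherries and two further edges supply two pure bridges, which carry $(2,m-2)$ and $(m-1,1)$.

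So let $r=1$. A cherry centred in $Q$ would finish the proof, so assume that there is none. By \eqref{o3}, the vertices of $P$ are then the centres of disjoint stars, each with at least two edges, and these stars contain all edges of $F$. There are at least three stars, and at least $t+2$ if $P=Y_2$. If $t=1$, then $F_1=F$, and Claim \ref{mixed} gives a mixed bridge meeting just one star. We finish according to the following table, where a pair denotes the weights carried.
\begin{center}\small
\begin{tabular}{l|l|l}
 & $P=S_1$, $s_1\equiv0\pmod m$ & $P=Y_2$, $s_1\equiv1\pmod m$\\\hline
$t\ge2$ & cherry, pure $(m-1,1)$ & pure $(2,m-2)$, pure $(m-1,1)$\\
$t=1$, type $(1,2)$ & mixed $(1,m-1)$, pure $(m-1,1)$ & mixed $(1,m-1)$, cherry\\
$t=1$, type $(2,1)$ & mixed $(m-1,1)$, cherry & mixed $(2,m-2)$, pure $(m-1,1)$
\end{tabular}
\end{center}

\subsection{The case $t\ge1$ when $\pi$ is $2$-uniform}

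Suppose that $G$ is not $S$-$\pi$-cyclable. Recall that $c\ge2$.

\begin{clm}\label{private}
We may assume that $s_1$ and $s_2$ are odd and that $d_F(x)\le1$ for all $x\in S_1$. Moreover, block 1 is thick if $r\ge1$.
\end{clm}
\begin{proof}
If $r\le0$, then $s_1$ must be odd, and a cherry centred in $S_1$ would correct the parity. Let $r\ge1$. Using the $r$ cherries of Claim \ref{forest}(1) must leave odd weights in both blocks, so $|P|>r$. By Claim \ref{forest}(2), there is no cherry centred in $Q$. This proves the claim if $P=Y_2$.

Let $P=S_1$. Then $|Y_1|$ is odd, and by \eqref{o3} the vertices of $S_1$ are the centres of disjoint cherries. If $W\ne\emptyset$, use $r+1$ of them. Both weights become even, and $s_2+r+1\le|Y_2|$, so Lemma \ref{fill} gives a contradiction. If $W=\emptyset$, interchange $X$ with $Y$ and block 1 with block 2. This preserves the hypotheses, the value of $t$ and Claim \ref{blocks}, and gives the stated properties.
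\end{proof}

Thus the vertices of $Y_2$ have disjoint neighbourhoods in $S_1$. By \eqref{ore},
\begin{equation}\label{ydeg}
d_{X_1}(y)\ge t+c-1\quad\text{and}\quad d_{S_1}(y)\ge r+c-1\qquad(y\in Y_2).
\end{equation}
We shall show that $s_1\ge(c+1)(2c-1)$. Then $2k=s\ge2c^2+c$, contrary to the definition of $c$.

\smallskip\noindent\textbf{Case 1.} Neither block is thick.

Here $r\le0$. If some vertex of $W_1$ is attached, then block 1 is thin and $r\le-2$. Hence any single bridge satisfies \eqref{count}. Every mixed bridge carries $(1,1)$, so $t\ge c$ by Claim \ref{mixed}. Thus $Y_2$ has at least $c+1$ clean vertices. If one of them had a neighbour in $W_1$, then \eqref{ydeg} applied to another would give a pure bridge carrying $(1,1)$. So each has at least $2c-1$ neighbours in $S_1$, as required.

\smallskip\noindent\textbf{Case 2.} Some block is thick.

Now $\sqrt{\beta n/6}\le c\le\sqrt n$. Call a cycle \emph{switching} if it has length at most twelve, exactly one vertex in each of $S_1$ and $S_2$, and at most two vertices in $Y_2$.

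There is no switching cycle. For suppose that $C$ is one. Delete it, so that both weights become even, and put $r'=|S_1\setminus V(C)|-|Y_1\setminus V(C)|\le r+5$. If $r'\le0$, Lemma \ref{fill} applies to both blocks, since $|Y_2|-2\ge s_2-1$. If $r'>0$, then each vertex of $Y_2$ has at least $c-5$ neighbours of its own in $S_1$, so block 1 is large. Also $|Y_2\setminus V(C)|\ge s_2-1+r'$, because $G-C$ is balanced. Use $r'$ cherries centred in $Y_2\setminus V(C)$ and avoiding $C$, and apply Lemma \ref{fill}. Either way we have a contradiction.

Fix $x_2\in S_2$, and let $U$ be the set of its clean neighbours in $Y_2$. Two disjoint edges between $W_1$ and $U$ would give a switching cycle. Indeed, their ends in $W_1$ have distinct typical neighbours in $Y_1$. These have a common neighbour in $S_1$ if block 1 is thick, and can be joined to a vertex of $S_1$ by paths of length three if it is thin. So the edges between $W_1$ and $U$ form a star, possibly empty. By \eqref{ydeg}, all but at most one vertex of $U$ have at least $c-1$ neighbours in $S_1$. Hence $|U|\le1+n/(c-1)$. It follows that block 2 is small, $U=Y_2$, and block 1 is thick. Next,
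\begin{equation}\label{notnear}
\text{no vertex of $X_1$ with a neighbour in $Y_2$ is near a vertex of $N(S_2)\cap Y_1$.}
\end{equation}
Otherwise these two vertices are joined in block 1 by a path of weight one and length at most five, which extends to a switching cycle.

Suppose that $z\in W_1$ has a neighbour $y\in Y_2$. By \eqref{notnear}, $N(x_2)=Y_2$. So a neighbour $y_1\in Y_1$ of $z$ misses at most $|Y_2|-c$ vertices of $X$. At least $|Y_2|-2$ vertices of $S_1$ have a neighbour in $Y_2\setminus\{y\}$. One of them, say $x_1$ with neighbour $y'$, is adjacent to $y_1$. Then $x_2yzy_1x_1y'x_2$ is switching. Hence there is no edge between $W_1$ and $Y_2$.

Since $F$ has an edge, \eqref{notnear} and \eqref{poor} show that each vertex of $N(S_2)\cap Y_1$ has at least $\beta n/2\ge2c-1$ neighbours in $S_1$. As there is no switching quadrilateral, the neighbours of any one vertex of $S_2$ have disjoint neighbourhoods in $S_1$. Thus $|N(S_2)\cap Y_1|\le2s_2/\beta$, and some clean vertex of $Y_1$ has no neighbour in $X_2$. The degree condition gives $d(x_2)\ge|X_2|+c\ge c+1$.

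Each $y\in Y_2$ has a nonneighbour $x_1\in S_1$, and $d(x_1)\le n-d(x_2)+1$. Therefore
$$d_{S_1}(y)\ge d(y)-|X_2|\ge d(x_2)+c-1-|X_2|\ge2c-1.$$
So every neighbour of $x_2$ has at least $2c-1$ neighbours in $S_1$, and $s_1\ge(c+1)(2c-1)$. This proves Theorem \ref{extremal}.

\section{Proofs of Theorems \ref{main} and \ref{cor}}\label{gen}

By Theorem \ref{extremal}, there is a small absolute constant $\gamma>0$ such that we may assume $e(G)<(1-3\gamma)n^2$. Then every $x\in S$ has degree at least $\gamma n$. For otherwise at least $(1-\gamma)n$ vertices of $Y$ would have degree at least $(1-\gamma)n$. Choose
$$1/n\ll\alpha\ll\xi\ll\rho\ll\nu\ll\mu\ll\eta\ll\beta\ll\gamma.$$

\begin{clm}\label{split}
Let $\theta\ll\gamma$. Let $X_1,X_2\subseteq X$ and $Y_1,Y_2\subseteq Y$ be disjoint, with $|Y_i|\ge\gamma n/2$. If $d_{X_i}(y)\ge n-|Y_{3-i}|-\theta n$ for all $y\in Y_i$ and $i=1,2$, then $G$ is $(\gamma/4,O(\theta))$-split.
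\end{clm}
\begin{proof}
The assumptions give $|Y_1|+|Y_2|\ge(1-2\theta)n$ and $\big||X_i|-|Y_i|\big|\le\theta n$. Each $y\in Y_i$ misses at most $2\theta n$ vertices of $X_i$. Reassigning $O(\theta n)$ vertices gives the required partitions.
\end{proof}

\subsection{Small sets and small degrees}

Suppose first that $s\le\eta n$. Call two vertices of $S$ \emph{linked} if, for every set $Z$ of at most $3s$ vertices, they are joined by a path of length two or four whose interior avoids $Z\cup S$. If all pairs are linked, the cycles can be built greedily.

Otherwise, take $x_1,x_2,Z$ for which this fails. Put $Y_i=N(x_i)\setminus Z$ and $X_i=N(Y_i)\setminus(Z\cup S)$. These four sets are disjoint. Each $y\in Y_i$ is nonadjacent to $x_{3-i}$, so $d_{X_i}(y)\ge n-|Y_{3-i}|-7s$. By Claim \ref{split}, $G$ is $(\gamma/4,O(\eta))$-split. By Theorem \ref{extremal}, we may assume that some $y^*\in Y$ has $d(y^*)<5\beta n$ and $U=S\setminus N(y^*)\ne\emptyset$.

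Each vertex of $U$ has degree at least $(1-5\beta)n$, and so is linked to all other vertices of $S$. Partition $S\setminus U$ into $S_1,S_2$ so that each vertex of $S_i$ has at least $\gamma n/2$ neighbours in pair $i$ of the split. Any two vertices of $S_i$ are linked, since that pair has only $O(\eta n^2)$ nonedges. List $S$ in the order $S_1,U,S_2$, cut the list into intervals of lengths $n_1,\ldots,n_k$, and regard each interval as cyclic. All consecutive pairs are linked, except possibly one pair in $S_1\times S_2$. Join that pair through $y^*$, and join the others greedily.

Now let $s>\eta n$, and suppose that some $y\in Y$ has $d(y)<\mu n$. Every vertex of $S\setminus N(y)$ has degree at least $(1-\mu)n$. Our bound on $e(G)$ therefore gives $s\le(1-2\gamma)n$. Arrange $S$ in cyclic sequences of lengths $n_1,\ldots,n_k$, with no two vertices of $N(y)$ consecutive. The at most $2\mu n$ consecutive pairs meeting $N(y)$ each have at least $(\gamma-\mu)n$ common neighbours. The others have more than $s$. Choosing distinct common neighbours greedily, in this order, gives the cycles.

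\subsection{Showing that a ladder covers $S$}

We may now assume that $s>\eta n$ and that all vertices of $Y$ have degree at least $\mu n$. By Theorem \ref{extremal}, we may also assume that $G$ is not $(\mu/4,\sqrt\nu)$-split. It suffices to find a ladder covering $S$, which may also contain vertices of $W$. Such a ladder can be cut into ladders of weights $n_1,\ldots,n_k$, and each of these is hamiltonian.

Apply Lemma \ref{reg}. Let $q$ be the cluster size, and put $L=n/q$. Let $R$ be the graph on the clusters whose edges are the pairs of positive density in $G'$.

\begin{clm}\label{expand}
Every nonempty set $I$ of at most $(1-\mu/2)L$ clusters inside $S$ satisfies $|N_R(I)|\ge|I|+\nu L$.
\end{clm}
\begin{proof}
Suppose not. Let $A$ be the union of $I$, and let $D$ be the union of the $Y$-clusters outside $N_R(I)$. The degree bound on $S$ gives $|A|\ge\gamma n/2$, and $|D|\ge n-|A|-2\nu n\ge\mu n/3$. Every vertex of $G[A,D]$ has degree at most $3\rho n$ there, and so has a nonneighbour there. By the degree condition, each vertex of $A$ has at least $|A|-6\rho n$ neighbours in $Y\setminus D$, a set of size at most $|A|+2\nu n$. The analogous statement holds for $D$ and $X\setminus A$. So $G$ is $(\mu/4,O(\nu))$-split, a contradiction.
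\end{proof}

A larger set of $S$-clusters has every $Y$-cluster as a neighbour. By Hall's theorem, $R$ therefore has a matching $M=\{A_iB_i\}$, with $A_i\subseteq S$, covering all but at most $\alpha L$ of the $S$-clusters. Delete the uncovered $S$-clusters from $R$ and add them to $V_0$. Let $R_0$ be a component of $R$ containing an $S$-cluster.

\begin{clm}\label{connect}
Every vertex of $S$ has at least $\nu n$ neighbours in the clusters of $R_0$. In particular, $M\subseteq E(R_0)$.
\end{clm}
\begin{proof}
Let $X_1,Y_1$ be the unions of the $X$-clusters and $Y$-clusters of $R_0$. Define $X_2,Y_2$ likewise for $R-R_0$. A vertex of $X_i\cup Y_i$ has at most $4\rho n$ neighbours outside that set. Take $x_1\in S\cap X_1$, and suppose that $x_2\in S$ has $d_{Y_1}(x_2)<\nu n$. Then $\gamma n\le d(x_i)\le|Y_i|+2\nu n$. So the sets $X_i$ and $Y_i\setminus N(x_{3-i})$ satisfy Claim \ref{split} with $\theta=4\nu$, a contradiction.
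\end{proof}

Let $S_0$ consist of $S\cap V_0$ and the vertices of each $A_i$ with fewer than $(\rho-\alpha)q$ neighbours in $B_i$ in $G'$. Then $|S_0|\le3\alpha n$. Each $x\in S_0$ has at least $\rho q$ neighbours in each of at least $\nu L/2$ clusters of $R_0$. Each $Y$-cluster has degree at least $\mu L/2$ in $R$. Hence we can greedily assign each $x\in S_0$ to an edge $UV$ of $R_0$ with $d_V(x)\ge\rho q$, avoiding clusters already used $\sqrt\alpha q$ times. There are never more than $6\sqrt\alpha L$ such clusters.

We now label the rungs of an abstract ladder by edges of $R_0$, so that consecutive labels are equal or share a cluster. Every edge of the ladder then corresponds to an edge of $R_0$. Start with such a sequence of bounded length containing all edges of $R_0$. For each $x\in S_0$, insert three consecutive rungs labelled by its assigned edge, and place $x$ on the middle one. For each edge $A_iB_i$ of $M$, insert a \emph{long run} of rungs with this label, flanked by two further rungs with the same label. The lengths of the long runs will be fixed below.

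Embed the positions outside the long runs one at a time. Initially the candidate set of a position is its cluster minus $S_0$, intersected with $N(x)$ if the position is adjacent to $x\in S_0$. At each step, choose an unused candidate adjacent to at least a $\rho/2$ fraction of the candidates of each unembedded neighbour, and restrict those sets to its neighbourhood. Candidate sets keep size at least $\rho^4q/8$. Regularity excludes at most $3\alpha q$ choices, and at most $4\sqrt\alpha q$ vertices are chosen from any cluster. So this succeeds, and the end rungs of the long runs retain candidate sets of size at least $\rho^4q/8$.

Let $A_i'$ be the unused part of $A_i$, so $|A_i'|\ge(1-5\sqrt\alpha)q$. Say that $y\in Y$ \emph{suits} $i$ if it has at least $\rho q/2$ neighbours in $A_i'$ in $G'$. Put $b=\lceil\xi q\rceil$. For each $i$, choose a set $B_i'\subseteq B_i$ of $|A_i'|-b$ unused vertices that suit $i$. Let $Z$ be the set of all other unused vertices of $Y$. The embedded part is balanced, so $|Z|\ge|M|b$.

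We claim that each $B_i'$ can be given $b$ further vertices of $Z$ that suit $i$, all distinct. Consider a nonempty set $I$ of indices. If $|I|\le(1-\mu/2)L$, then by Claim \ref{expand} and regularity at least
$$(|I|+\nu L)(\xi-5\sqrt\alpha)q\ge|I|b$$
vertices of $Z$ suit an index in $I$. If $I$ is larger, then every vertex of $Z$ has at least $\mu n/3$ neighbours in $\bigcup_{i\in I}A_i'$ in $G'$, and so suits an index in $I$. Hall's theorem proves the claim.

The resulting pairs are balanced and have minimum degree at least $\rho q/2$ in $G'$. They differ from $(A_i,B_i)$ in $O(\xi q)$ vertices, so they are $O(\sqrt\xi)$-regular. Each candidate set retains at least $\rho^5q$ vertices in its pair. Lemma \ref{blow} now embeds each long run as a spanning ladder of its pair, with the end rungs in their candidate sets. The whole ladder covers $S$, and Theorem \ref{main} is proved.

\subsection{Proof of Theorem \ref{cor}}

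The case $k=1$ is contained in Theorem \ref{JY}. For $k\ge2$, the assumption $|S|\ge2k+2$ gives $c(\pi)\le2$. Since $\Gamma_h$ has $\sigma_{1,1}(X)=n+1$, the first assertion follows.

For the second, we must exclude the exception when the smallest part $a$ and the largest part $b$ satisfy $b\ge a+2$. Take the partial sums of the other $k-2$ parts, including zero, together with these sums increased by $a$. These numbers run from $0$ to $2h+1-b$ in steps of at most $\max\{a,b-a\}\le b-2$. So one of them lies in $[h+2-b,h-1]$. List the corresponding parts first and $b$ next. This ordering avoids both $h$ and $h+1$.

\section{Concluding remarks}\label{remarks}

Three examples justify Remark (1). The first and third graphs are from \cite{JY}, and the second extends Example 2 of that paper.

\medskip\noindent\textbf{Example 1.} Let one vertex of $S$ have degree one, and let all other vertices of $X$ be complete to $Y$. Then $\sigma_{1,1}(S)=n$, and $S$ cannot be covered by cycles.

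\medskip\noindent\textbf{Example 2.} Let $a,b\ge1$ and $n\ge|S|\ge a+(a+b)(2b-1)$. Take $A\subseteq S$ and $B\subseteq Y$ with $|A|=a$ and $|B|=a+b$. Join $A$ completely to $B$, and $X\setminus A$ completely to $Y\setminus B$. Give each vertex of $S\setminus A$ exactly one neighbour in $B$, so that each vertex of $B$ receives at least $2b-1$ of these edges. Then $\sigma_{1,1}(S)\ge n+b$.

If $\pi$ is $m$-uniform with $m\ge3$, take $a=m-1$ and $b=1$. A cycle of weight $m$ that meets $A$ has more vertices in $B$ than in $A$. So a single cycle would have to contain $A\cup B$ as a path with ends in $B$. These ends have distinct neighbours on the cycle in $S\setminus A$, so its weight is at least $m+1$.

If $\pi$ is $2$-uniform, take $a=1$ and $b=c(\pi)-1$. The size condition becomes $2k\ge2b^2+b$, which holds. Every cycle through the vertex of $A$ has weight at least three. In both cases $\sigma_{1,1}(S)\ge n+c(\pi)-1$, and $G$ is not $S$-$\pi$-cyclable.

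\medskip\noindent\textbf{Example 3.} Counting degrees in one copy of $K_{h,h+1}$ shows that every $2$-factor of $\Gamma_h$ uses exactly two matching edges. They lie on the same cycle. This cycle contains at least two of the $h+1$ vertices of $X$ in one copy and at least one vertex of $X$ in the other. List the cycles inside the first copy, then this cycle, and then the rest. Neither $h$ nor $h+1$ is a partial sum of their weights. So every exception in Theorem \ref{main} is genuine.

\medskip
Conjecture \ref{conj} remains open for $n<n_0$, and we do not know whether Theorem \ref{main} has further exceptions of small order.

\end{document}
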